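\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs,amsmath}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\dprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

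\begin{document}

\title{Rational Independence of Energy Levels for Hubbard and Heisenberg Models with Random Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hubbard model on an arbitrary finite connected graph, with fixed hopping, fixed non-zero interaction and a random on-site potential. We prove that almost surely the only degeneracies are spin multiplets, and we find all rational relations among the energy levels. In every sector of particle number and total spin that is not fully polarized, the levels are linearly independent over $\QQ$.

Thus the no-resonance conditions assumed in the theory of equilibration hold there to all orders. We also prove these conditions for the XXZ model in a random field at every non-zero anisotropy, and for the interacting Aubry--Andr\'e chain, where only an amplitude and a phase are random.
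\end{abstract}

{\bf keywords:} Hubbard Model, Random Operators, No-Resonance Condition, Monodromy.\\

{\bf MSC-2020:} 81Q10, 82B44, 47A55, 82C10.\\

\section{Introduction}

Most general theorems on the long time behaviour of an isolated quantum system contain an arithmetic assumption on its energy levels. The levels $E_1,\dots,E_d$ satisfy the {\it $k$-th no-resonance condition} if
\begin{equation}\label{nores}
E_{i_1}+\dots+E_{i_k}=E_{j_1}+\dots+E_{j_k}
\end{equation}
holds only when $(j_1,\dots,j_k)$ is a permutation of $(i_1,\dots,i_k)$. For $k=1$ this is simplicity of the spectrum and for $k=2$ it is non-degeneracy of the gaps. Levels that are linearly independent over $\QQ$ satisfy the condition for all $k$.

Our main object is the Hubbard Hamiltonian
\begin{equation}\label{hubbard}
H(v)=\sum_{x,y\in\Lambda}t_{xy}\left(c^*_{x\up}c_{y\up}+c^*_{x\dn}c_{y\dn}\right)+U\sum_{x\in\Lambda}n_{x\up}n_{x\dn}+\sum_{x\in\Lambda}v_xn_x
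\end{equation}
on the fermionic Fock space over a finite set $\Lambda$, where $n_x=n_{x\up}+n_{x\dn}$ and the potential $v$ is random. Together with the Heisenberg chain in a random or quasi-periodic field, it is a standard model of interacting particles in disorder; see \cite{MR,PH,IORH}.

The condition with $k=2$ goes back to von Neumann \cite{vN}. It is assumed in the equilibration theorems of Tasaki \cite{Ta}, Reimann \cite{Re}, Linden-Popescu-Short-Winter \cite{LPSW} and Short \cite{Sh}, which are reviewed in \cite{GE}. The conditions of higher order control higher moments of the fluctuations \cite{RP}, and all of them are needed for Hilbert space ergodicity \cite{Mark}. Free particles violate the condition with $k=2$. It is widely assumed that interaction and disorder restore it. Some care is needed, since Heilmann-Lieb \cite{HL} found degeneracies of the Hubbard model on a hexagon which persist for all $U$ and are not explained by its evident symmetries.

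Rigorous results for interacting systems have relied on randomness in the interaction itself. Keating-Linden-Wells \cite{KLW} proved generic simplicity for translation invariant qubit rings of odd prime length. Huang \cite{Hu} proved the condition with $k=2$ for spin chains with independent random couplings, longitudinal fields and transverse fields. His version of the XXZ chain needs all three, and the transverse field destroys the conservation of magnetization. Recently Lee, Pilatowsky-Cameo and Choi \cite{LPC} obtained the condition for every $k$ when the coefficients of all Pauli strings of a given range are generic. They list the extension of their results to fermions and to systems with symmetries as an open problem.

The proofs in \cite{Hu,LPC} use the freedom in the couplings to construct one non-resonant Hamiltonian. That freedom is absent in \eqref{hubbard}. The random terms are one-body operators and commute with each other, so their own spectrum is highly resonant. They are also blind to spin, so even simplicity does not follow from letting $v$ be large.

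Here we settle the no-resonance question for these models, with randomness in the potential alone. We show that {\it any non-zero interaction removes every rational relation inside a sector on which it acts non-trivially}. There is no restriction on the volume, the dimension, the filling or the strength of the disorder.

\begin{hypothesis}\label{hyp1}
The set $\Lambda$ has $L\geq2$ elements. The matrix $t=(t_{xy})$ is Hermitian with zero diagonal. The graph on $\Lambda$ whose edges are the pairs $\{x,y\}$ with $t_{xy}\neq0$ is connected.
\end{hypothesis}

The operator \eqref{hubbard} commutes with the particle numbers $N_\up,N_\dn$ and with the total spin. For $\sigma=(a,b)$ with $0\leq b\leq a\leq L$ define the {\it sector}
$$\Hi_\sigma=\{\psi: N_\up\psi=a\psi,\ N_\dn\psi=b\psi,\ S^+\psi=0\},\qquad d_\sigma=\dim\Hi_\sigma .$$
It consists of the highest weight vectors with $a+b$ electrons and spin $(a-b)/2$. The Fock space is $\bigoplus_\sigma\Hi_\sigma\otimes\CC^{a-b+1}$, and $H(v)$ acts on the first factors. The {\it levels} of $\sigma$ are the eigenvalues of $H(v)$ on $\Hi_\sigma$.

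We call $\sigma$ {\it free} if $b=0$ or $a=L$, that is, if the spin is the largest possible for the given number of electrons. All other sectors are {\it interacting}. Let $\epsilon_1,\dots,\epsilon_L$ be the eigenvalues of $h=t+\diag(v)$. The levels of $(a,0)$ and of $(L,b)$ are respectively
\begin{equation}\label{free}
\sum_{i\in I}\epsilon_i\quad(|I|=a)\qquad\text{and}\qquad \sum_{i=1}^L\epsilon_i+Ub+\sum_{i\in I}\epsilon_i\quad(|I|=b).
\end{equation}
In any sector the sum of the levels is
\begin{equation}\label{trace}
\tr H(v)|_{\Hi_\sigma}=\frac{(a+b)d_\sigma}{L}\sum_{i=1}^L\epsilon_i+m_\sigma U,
\end{equation}
where the integer $m_\sigma$ is the trace of the number of doubly occupied sites. Our main theorem says that \eqref{free} and \eqref{trace} account for all rational relations.

\begin{theorem}\label{mainThm}
Assume Hypothesis \ref{hyp1} and let $U\in\RR\setminus\{0\}$. For Lebesgue almost every $v\in\RR^\Lambda$ the Hubbard Hamiltonian \eqref{hubbard} has the following properties.
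\begin{enumerate}
\item Each of its eigenspaces in Fock space is a single spin multiplet.
\item The $d_\sigma$ levels of any interacting sector $\sigma$ are linearly independent over $\QQ$.
\item Discard one level from each interacting sector. The remaining levels of all the interacting sectors, together with $\epsilon_1,\dots,\epsilon_L$ and $U$, are linearly independent over $\QQ$.
\end{enumerate}
\end{theorem}

The conclusions therefore hold almost surely for any random potential whose joint distribution has a density.

For particles without spin much less randomness is enough. Consider
\begin{equation}\label{spinless}
H(v)=\sum_{x,y}t_{xy}c_x^*c_y+\sum_{\{x,y\}}W_{xy}n_xn_y+\sum_x(\mu_x+v_x)n_x,
\end{equation}
where the $c_x$ annihilate spinless fermions or hard-core bosons. The second sum runs over unordered pairs of distinct sites, and the real numbers $W_{xy}$ and $\mu_x$ are fixed. The sectors are now the $N$-particle subspaces, and we call them interacting when $2\leq N\leq L-2$.

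\begin{hypothesis}\label{hyp2}
\begin{enumerate}
\item There is no $f\in\RR^\Lambda$ with $W_{xy}=f_x+f_y$ for all $x\neq y$. (This forces $L\geq4$.)
\item The potential ranges over a linear subspace $\Vc\subset\RR^\Lambda$. No non-zero vector with entries in $\{0,\pm1\}$ is orthogonal to $\Vc$, and the linear forms $v\mapsto v_x-v_y$ belonging to distinct edges are not proportional on $\Vc$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{spinlessThm}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, for almost every $v\in\Vc$ the operator \eqref{spinless} has simple spectrum, and the levels of each interacting sector are linearly independent over $\QQ$. In any vanishing rational combination of all the levels, the coefficients are constant on each interacting sector.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For fermions the condition on $W$ is necessary. If $W_{xy}=f_x+f_y$, the interaction equals $(N-1)\sum f_xn_x$ on the $N$-particle sector. The levels are then sums of one-particle energies, and the gaps are degenerate for $2\leq N\leq L-2$. For hard-core bosons we make no claim in this case.
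\item The theorems are exact statements at every finite volume. They give no lower bound on the difference between the two sides of \eqref{nores}.
\end{enumerate}
\end{remark}

Theorem \ref{spinlessThm} covers the spin-$\frac12$ XXZ model
\begin{equation}\label{xxz}
\sum_{\text{edges }\{x,y\}}\left(S^1_xS^1_y+S^2_xS^2_y+\Delta S^3_xS^3_y\right)+\sum_xv_xS^3_x,
\end{equation}
which is the Heisenberg model when $\Delta=1$.

\begin{theorem}\label{xxzThm}
Let $\Delta\in\RR\setminus\{0\}$. In both of the following cases, every sector of \eqref{xxz} with at least two up spins and two down spins satisfies the no-resonance conditions of all orders.
\begin{enumerate}
\item The graph is connected and is neither complete nor a star, and $v$ lies outside a null subset of $\RR^\Lambda$.
\item The graph is the open chain $\{1,\dots,L\}$ with $L\geq4$, and
$$v_x=\lambda\cos(2\pi\alpha x+\theta),$$
where $\alpha\in\RR$ is fixed with $e^{2\pi i\alpha}$ transcendental, and $(\lambda,\theta)$ lies outside a null subset of $\RR^2$.
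\end{enumerate}
\end{theorem}

By the Gelfond-Schneider theorem the second case includes every algebraic irrational frequency, in particular the golden mean.

We now turn to the dynamics. Write $\Pi_E$ for the spectral projections of $H(v)$. For a vector $\psi$ and an operator $A$, let $\Var_\psi(A)$ be the infinite time average of $|f-\bar f|^2$, where $f(s)=\dprod{e^{-isH(v)}\psi}{Ae^{-isH(v)}\psi}$ and $\bar f$ is the time average of $f$. The first two parts of the next theorem make results of \cite{Re,Sh,HH,Mark} unconditional for our models.

\begin{theorem}\label{dynThm}
Assume the hypotheses of Theorem \ref{mainThm} with $L\geq3$, or those of Theorem \ref{spinlessThm}.
\begin{enumerate}
\item For almost every $v$, every $A$, and every $\psi$ in the span of the eigenspaces belonging to interacting sectors,
$$\Var_\psi(A)\leq\norm{A}^2\sum_E\norm{\Pi_E\psi}^4 .$$
For hard-core bosons and a product $\psi$ of $L$ independent Haar distributed one-site states,
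$$\mathbb{E}_\psi\Var_\psi(A)\leq\norm{A}^2\left(2(2/3)^L+16(L+1)2^{-L}\right).$$
\item For almost every $v$ and every $\psi$ in an interacting sector, the trajectory $e^{-isH(v)}\psi$ is equidistributed on the torus $\{\sum_Ee^{i\theta_E}\Pi_E\psi:\theta_E\in\RR\}$.
\item Fix a non-scalar self-adjoint operator $A$ on an interacting sector $\Hi_\sigma$, for example $A=n_x$. For almost every $v$, all off-diagonal matrix elements of $A$ in the eigenbasis are non-zero, and the Lie algebra generated by $iA$ and $iH(v)|_{\Hi_\sigma}$ contains $\mathfrak{su}(\Hi_\sigma)$.
\end{enumerate}
\end{theorem}

\subsection*{Ideas of Proofs}

A relation among the levels that holds on a set of positive measure holds identically. It therefore survives analytic continuation around loops in the space of complex potentials. We show that these loops produce every even permutation of the levels of one interacting sector while fixing all other levels. By Lemma \ref{lemRel} this leaves no room for a relation that treats the levels of the sector unequally.

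For the Hubbard model we use induction on the number of sites. When one $v_x$ tends to infinity, a sector splits into at most four {\it different} sectors of the smaller graph (Lemma \ref{lemBranch}). The absence of repetitions is what resolves the spin degeneracy. Comparing the splittings at two sites glues the smaller alternating groups into a large one (Lemma \ref{lemInd}). A single level at half filling escapes this comparison and is treated in Lemma \ref{lemFlip}.

For spinless particles we go to infinity in a direction that freezes all edges but one. The branch points belonging to that edge are shifted by the interaction with the other particles. A loop around one of them thus exchanges the two sites only for certain configurations of the rest (Lemma \ref{lemSwap}). Commutators of these conditional exchanges give $3$-cycles (Corollary \ref{corSwap}).

Several ingredients have precedents. For one-particle random operators, an algebraic degeneracy is extended by analyticity and then examined in a limit in Aizenman-Warzel \cite[Lemma B.1]{AW}, Naboko-Nichols-Stolz \cite{NNS} and Mallick-Maddaly \cite{MK}. The use of a Galois group to exclude linear relations among roots is classical, see Girstmair \cite{Gi}. Vakil \cite{Va} showed by induction over degenerations that monodromy groups of Schubert problems contain alternating groups. The commutator that combines two conditions is Barrington's \cite{Ba}, and the generation of alternating groups by conditional exchanges is familiar from reversible computation \cite{BKS}. Luitz-Piazza \cite{LP} observed numerically, with a different complex parameter, that the levels of an interacting spin chain lie on one Riemann surface.

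\section{Proofs of the Theorems}

Both models have the form $H(v)=H(0)+\sum_xv_xn_x$ with $v\in\Vc$, where we put $\Vc=\RR^\Lambda$ for the Hubbard model. We let $v$ range over the complexification $\Vc_\CC$, and for each sector set
$$P_\sigma(E,v)=\det\left(E-H(v)|_{\Hi_\sigma}\right).$$
Let $\Oc\subset\Vc_\CC$ be the set where every $P_\sigma(\cdot,v)$ has simple roots. We shall see that it is not empty, so it is the complement of the zero set of a non-zero polynomial. Recall that removing such a zero set from a connected open subset of $\Vc_\CC$ leaves it connected, and that a loop based outside the zero set can be deformed to avoid it.

Fix a base point in $\Oc$. Let $\Omega_\sigma$ be the set of roots of $P_\sigma$ at this point, and let $\Omega$ be the disjoint union of the $\Omega_\sigma$. Continuation of the roots along loops in $\Oc$ defines the {\it monodromy group}
$$G\subset\prod_\sigma\Sym(\Omega_\sigma).$$
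Its orbits in $\Omega_\sigma$ correspond to the irreducible factors of $P_\sigma$. Indeed the elementary symmetric functions of an orbit are single valued and polynomially bounded on $\Oc$, and so are polynomials in $v$. For $X\subset\Omega$ we regard the alternating group $\Alt(X)$ as fixing all points outside $X$.

A {\it weight} of $\sigma$ is a joint eigenvalue $w=(w_x)$ of the operators $n_x$ on $\Hi_\sigma$. Distinct weights define distinct linear forms $w\cdot v$ on $\Vc$; for \eqref{spinless} this is part of Hypothesis \ref{hyp2}. Take $C>\norm{H(0)}$ and define
$$\Rc=\{v\in\Vc_\CC: |(w-w')\cdot v|>2C\text{ for all weights }w\neq w'\}.$$
This set is connected. It is stable under multiplication by numbers $R\geq1$, and it contains a large multiple of any path that avoids the complex hyperplanes $(w-w')\cdot v=0$.

Let $v\in\Rc$. Since $\sum v_xn_x$ is normal, the spectrum of $sH(0)+\sum v_xn_x$ stays inside the disjoint discs $|E-w\cdot v|<C$ for $0\leq s\leq1$. So each root of $P_\sigma$ has a well defined weight $w(E)$, and the number of roots of weight $w$ is the multiplicity of $w$ in $\Hi_\sigma$. Weights do not change under continuation inside $\Rc$. We take the base point in the connected set $\Rc\cap\Oc$. Up to a bijection preserving sectors and weights, the pair $(\Omega,G)$ then depends neither on the base point nor on $C$.

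We need three standard facts about permutation groups, for which see \cite{DM}.
\begin{itemize}
\item[(G1)] If $X\cap Y\neq\emptyset$ and $|X|,|Y|\geq3$, then $\Alt(X)$ and $\Alt(Y)$ generate $\Alt(X\cup Y)$.
\item[(G2)] For $d\geq5$ the group $A_d$ equals its commutator subgroup, and is contained in every non-trivial normal subgroup of $A_d$ or $S_d$.
\item[(G3)] An automorphism of $A_6$ or $S_6$ that takes a $3$-cycle to a $3$-cycle is conjugation by an element of $S_6$.
\end{itemize}
Given a permutation group, call two points equivalent if they are equal or are joined by a chain of overlapping supports of $3$-cycles of the group. We refer to the equivalence classes simply as {\it classes}. The group permutes its classes, and by (G1) it contains the alternating group of each class.

\begin{lemma}\label{lemRel}
Suppose that $\Oc\neq\emptyset$, and that $|\Omega_\sigma|\geq3$ and $\Alt(\Omega_\sigma)\subset G$ for every interacting $\sigma$. Then the following holds for almost every $v\in\Vc$. If $\sum_{E}q_EE=0$ is a rational relation among the levels at $v$, then it holds identically near $v$, and $q$ is constant on each interacting sector.
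\end{lemma}

\begin{proof}
The set $\Oc\cap\Vc$ has full measure in $\Vc$. Cover it by countably many balls on which the levels are real analytic. For each ball and each rational vector $q$, the function $\sum q_EE(v)$ vanishes either identically or on a null set. Discard these null sets.

At a remaining point, every rational relation holds in a real neighbourhood and hence in a complex one. So the $\QQ$-vector space of relations is invariant under the monodromy group based at that point.

Suppose a relation $q$ is not constant on three levels $E_1,E_2,E_3$ of an interacting sector, and let $g$ be a $3$-cycle on them. Then $q'=q-gq$ is a non-zero relation supported on these levels, with coefficients of sum zero. On the plane of such vectors $g$ is a rotation of order three. Hence $q'$ and $gq'$ span the plane, and $E_1-E_2=0$ is a relation. This is impossible in $\Oc$.
\end{proof}

\begin{lemma}\label{lemDec}
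Let $D$ be a Hermitian matrix, and let $M(s)$, $0\leq s\leq1$, be a continuous closed path of matrices. For an eigenvalue $\kappa$ of $D$ let $M_\kappa(s)$ be the compression of $M(s)$ to $\ker(D-\kappa)$. As $R\to+\infty$, the eigenvalues of $M(s)+RD$, counted with multiplicity, are
$$R\kappa+\xi+o(1)$$
uniformly in $s$, where $\xi$ runs over the eigenvalues of $M_\kappa(s)$. If all the $M_\kappa(s)$ have simple spectrum, then for large $R$ so does $M(s)+RD$, and the path permutes its eigenvalues in the same way as it permutes the pairs $(\kappa,\xi)$.
\end{lemma}

\begin{proof}
Work in an eigenbasis of $D$. In $\det(R\kappa+\xi-M(s)-RD)$, divide by $R$ every row that does not belong to $\kappa$. The result converges to a non-zero constant times $\det(\xi-M_\kappa(s))$, uniformly in $s$ and locally uniformly in $\xi$. Rouch\'e's theorem gives the stated eigenvalues, and by counting there are no others. In the simple case the eigenvalues of each $M_\kappa(s)$ are uniformly separated, so the correspondence is a bijection depending continuously on $s$.
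\end{proof}

The next three lemmas concern the Hubbard model, with $U\neq0$. A configuration of $a+b$ electrons with $j$ doubly occupied sites has $a+b-2j$ unpaired spins. These contain total spin $(a-b)/2$ exactly when $j\leq b$, and contain it once when $j=b$. Thus the weights of $(a,b)$ are the vectors in $\{0,1,2\}^\Lambda$ with sum $a+b$ and at most $b$ twos.

The weights with $b$ twos, $a-b$ ones and $L-a$ zeros are called {\it top weights}. They are the rearrangements of a single vector. Each is the weight of exactly one root in $\Omega_\sigma$, which we call a {\it top root}. A sector is interacting if and only if one of its weights contains both a $0$ and a $2$. The homogeneous part of highest degree of $P_\sigma$ is $\prod_w(E-w\cdot v)$, so different sectors have different polynomials. Finally,
\begin{equation}\label{dim}
d_\sigma\geq2L\geq6\qquad\text{if $\sigma$ is interacting and }L\geq3 .
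\end{equation}
To see this, note that a non-constant vector has at least $L$ rearrangements. Apply this to a top weight, and to the weight obtained from it on replacing a $2$ and a $0$ by two ones. The second vector is constant only for $\sigma=(L-1,1)$, and then there are $L(L-1)\geq2L$ top weights.

\begin{lemma}\label{lemBranch}
Let $L\geq3$ and let $x$ be a site such that $\Lambda'=\Lambda\setminus\{x\}$ is connected. Denote the objects attached to $\Lambda'$ by primes, and suppose that all the $P'_\tau$ are irreducible. Then $\Oc\neq\emptyset$, and there are identifications
\begin{equation}\label{branch}
\Omega_{(a,b)}=\Omega'_{(a,b)}\sqcup\Omega'_{(a-1,b)}\sqcup\Omega'_{(a,b-1)}\sqcup\Omega'_{(a-1,b-1)},
\end{equation}
in which pairs that are not sectors of $\Lambda'$ are omitted, with the following properties.
\begin{enumerate}
\item On the four parts, the weight is the weight for $\Lambda'$ extended by $w_x=0,1,1,2$ respectively.
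\item For each $g'\in G'$, the permutation of $\Omega$ that acts as $g'$ on every part of every sector belongs to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=(v',v_x)$. Hopping to or from $x$ changes $n_x$. So the compression of $H(v',0)$ to $\ker(n_x-k)$ acts as $H'(v')$ for $k=0,1$, and as $H'(v')+U$ for $k=2$.

Inside $\Hi_{(a,b)}$, the subspaces $n_x=0$ and $n_x=2$ are copies of $\Hi'_{(a,b)}$ and $\Hi'_{(a-1,b-1)}$. When $n_x=1$, the total spin $S$ arises by adding a spin $\frac12$ to a spin $S-\frac12$ or $S+\frac12$ on $\Lambda'$, once in each way. So this subspace is a copy of $\Hi'_{(a-1,b)}\oplus\Hi'_{(a,b-1)}$.

The $P'_\tau$ are distinct and irreducible, so their product has simple roots off a hypersurface. Choose a base point $v'\in\Rc'$ off this hypersurface, using for both $\Lambda$ and $\Lambda'$ a constant $C$ larger than $\norm{H(0)}$ and than $\norm{H'(0)}+|U|+1$. Represent the finitely many elements of $G'$ by loops $v'(s)$ that avoid the hypersurface.

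Apply Lemma \ref{lemDec} in each sector, with $D=n_x$ and $M(s)=H(v'(s),0)$. For large $R$ the loops $(v'(s),R)$ lie in $\Oc$, and we obtain \eqref{branch} with the second property. Also $(v',R)\in\Rc$. A root with $n_x=k$ that comes from a root of weight $w'$ lies within distance $C$ of $w'\cdot v'+kR$. This is the first property.
\end{proof}

We call the parts in \eqref{branch} the {\it $x$-blocks}, and we call a block interacting if it is an interacting sector of $\Lambda'$. The permutations in the lemma form a subgroup $G^x\subset G$, whose orbits are the $x$-blocks.

\begin{lemma}\label{lemFlip}
The polynomial $P_{(L-1,1)}$ has no factor of the form $E-\sum_zv_z-\gamma$ with $\gamma\in\CC$.
\end{lemma}

\begin{proof}
Suppose that it has. The compression of $H(0)$ to the states with one electron at each site vanishes. By Lemma \ref{lemDec}, applied along a generic real ray, the roots of weight $(1,\dots,1)$ are $\sum v_z+o(1)$. Hence $\gamma=0$, and $\tr h=\sum v_z$ is a level of $(L-1,1)$ for every $v$.

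The multiplet $(L,0)$ has the same energy. So for real $v$ the eigenvalue $\tr h$ is at least double on the subspace $N_\up=L-1$, $N_\dn=1$. We show that it is simple for some $v$.

Let $F$ be the state with one up electron at each site. The subspace consists of the vectors $\sum X_{yz}c^*_{y\dn}c_{z\up}F$, where $X$ is an $L\times L$ matrix. On it $H(v)-\tr h$ acts by
$$X\mapsto[h,X]+UQX,$$
where $Q$ is the orthogonal projection onto off-diagonal matrices for the Hilbert-Schmidt product. Choose a real $v$ such that the smallest spacing $\eta$ between eigenvalues of $h$ exceeds $|U|$.

Let $[h,X]+UQX=0$. Write $X=X_0+X_1$, where $X_0$ commutes with $h$ and $X_1$ is orthogonal to all matrices commuting with $h$. Then
$$\eta\norm{X_1}\leq\norm{[h,X]}=|U|\norm{QX}.$$
Moreover $QX=-U^{-1}[h,X]$ is orthogonal to $X_0$. Therefore
$$\norm{QX}^2=\dprod{X_1}{QX}\leq\frac{|U|}{\eta}\norm{QX}^2,$$
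and $QX=0$. So $X$ is diagonal and commutes with $h$. As the graph is connected, $X$ is a multiple of the identity.
\end{proof}

\begin{lemma}\label{lemInd}
For the Hubbard model every $P_\sigma$ is irreducible, and $\Alt(\Omega_\sigma)\subset G$ for every interacting $\sigma$.
\end{lemma}

\begin{proof}
We argue by induction on $L$. Let $L=2$, and put $\delta=v_1-v_2$ and $\xi=E-v_1-v_2$. A free sector has dimension one, or has a quadratic polynomial with discriminant $\delta^2+4|t_{12}|^2$, which is not a square. The only interacting sector is $(1,1)$, and
$$P_{(1,1)}=(\xi-U)\left(\xi(\xi-U)-4|t_{12}|^2\right)-\xi\delta^2 .$$
As a polynomial in $\delta$ it has coprime coefficients, because $Ut_{12}\neq0$. Their ratio has a simple pole at $\xi=0$ and so is not a square. Hence $P_{(1,1)}$ is irreducible. Some element of $G$ then acts as a $3$-cycle on $\Omega_{(1,1)}$, and its square is a $3$-cycle fixing all other roots.

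Now let $L\geq3$. Let $x,y$ be two leaves of a spanning tree. The induction hypothesis and Lemma \ref{lemBranch} apply to both. We transport the two resulting decompositions to one base point along paths in $\Rc\cap\Oc$. Write $G_\sigma$ for the image of $G$ in $\Sym(\Omega_\sigma)$ and $K_\sigma$ for the kernel.

\medskip
\noindent{\it Step 1: saturated sets.} Call $Y\subset\Omega_\sigma$ {\it saturated} if it is a union of $x$-blocks and also a union of $y$-blocks. The set of weights occurring in an $x$-block is invariant under $\Sym(\Lambda\setminus\{x\})$, and likewise for $y$. These two groups generate $\Sym(\Lambda)$. So the set of weights occurring in a saturated set is invariant under $\Sym(\Lambda)$.

Let $Y\subset\Omega_{(a,b)}$ be saturated and contain a top root. It then contains all top roots. Each of the first, second and fourth blocks in \eqref{branch} contains a top root when it is present, since its own top weights extend to top weights of $(a,b)$. So either $Y=\Omega_{(a,b)}$, or the complement of $Y$ is the block $\Omega'_{(a,b-1)}$.

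In the second case this block is saturated as well. All its weights have $w_x=1$, so by symmetry its only weight is $(1,\dots,1)$. This forces $(a,b-1)=(L-1,0)$. We have shown:
\begin{quote}
A saturated set containing a top root is all of $\Omega_\sigma$, unless $\sigma=(L-1,1)$ and the set omits exactly one root, which has weight $(1,\dots,1)$.
\end{quote}

\noindent{\it Step 2: irreducibility.} The $G$-orbit of a top root is saturated. If it is not $\Omega_\sigma$, then $\sigma=(L-1,1)$ and $G$ fixes a root of weight $(1,\dots,1)$. That root is a polynomial in $v$ which differs from $\sum v_z$ by a bounded amount on $\Rc$, and hence by a constant. Lemma \ref{lemFlip} excludes this. So $G_\sigma$ is transitive and $P_\sigma$ is irreducible.

\medskip
\noindent{\it Step 3: $G_\sigma\supset\Alt(\Omega_\sigma)$ for interacting $\sigma$.} By transitivity all classes of $G_\sigma$ have the same size. We must show that there is only one class.

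The $x$-blocks of $\Omega_\sigma$ are different sectors of $\Lambda\setminus\{x\}$. By induction, $G_\sigma$ therefore contains the alternating group of each interacting $x$-block. Such a block has at least three elements, so it lies in one class. This class is invariant under $G^x$, because the block is. Hence the class is a union of $x$-blocks. The same holds for $y$.

Suppose some top weight contains a $0$ and a $2$ off $x$, and also a $0$ and a $2$ off $y$. Its root lies in an interacting $x$-block and in an interacting $y$-block, so its class is saturated. By Step 1 the class omits at most one root. Since classes have equal size, it omits none.

Such a weight exists for $L\geq4$, as we may put a $0$ and a $2$ outside $\{x,y\}$. It also exists for $L=3$ and $\sigma=(1,1)$ or $(2,2)$, where we take the top weight with $w_x=w_y$.

There remains the case $L=3$, $\sigma=(2,1)$. The blocks in \eqref{branch} have sizes $2,3,1,2$, and the second is interacting. The size of a class divides $8$ and is at least $3$. If it were $4$, the class of the second block would be $\{E:w_x(E)=1\}$. Similarly $\{E:w_y(E)=1\}$ would be a class. These two sets are different and they intersect, which is impossible.

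\medskip
\noindent{\it Step 4: $K_\tau\not\subset K_\sigma$ for interacting $\sigma$ and all $\tau\neq\sigma$.} Suppose $K_\tau\subset K_\sigma$, so that $G_\sigma$ is a quotient of $G_\tau$. By \eqref{free}, a loop that fixes all the $\epsilon_i$ fixes all levels of the free sectors. So $|G_\tau|\leq L!$ if $\tau$ is free. But $|G_\sigma|\geq(2L)!/2$ by \eqref{dim} and Step 3. Hence $\tau$ is interacting. By (G2) the proper quotients of $G_\tau$ have order at most two, so $K_\tau=K_\sigma$.

Let $L\geq4$. By induction each interacting sector of $\Lambda\setminus\{x\}$ supports a $3$-cycle of $G'$. The corresponding element of $G^x$ acts non-trivially on precisely those sectors of $\Lambda$ in which that sector occurs as a block. So $\sigma$ and $\tau$ have the same interacting $x$-blocks. The interacting blocks of $(a,b)$ are the pairs
$$(a',b')\in\{a-1,a\}\times\{b-1,b\}\qquad\text{with}\qquad1\leq b'\leq a'\leq L-2 .$$
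Their first entries form the set $\{a-1,a\}\cap[1,L-2]$, and their second entries form the set $\{b-1,b\}\cap[1,L-2]$. For $L\geq4$ these sets determine $a,b\in[1,L-1]$. So $\sigma=\tau$, a contradiction.

Let $L=3$. The interacting sectors $(1,1),(2,1),(2,2)$ have dimensions $6,8,6$. Since $G_\sigma\cong G_\tau$, we may take $\sigma=(1,1)$ and $\tau=(2,2)$. Both have the block $\Omega'_{(1,1)}$, so some $g\in G^x$ acts as a $3$-cycle on both. By (G3) there is a bijection $\beta:\Omega_\sigma\to\Omega_\tau$ commuting with $G$.

The map $\beta$ takes $G^x$-orbits to $G^x$-orbits of the same size. The orbits with $w_x=0,1,2$ have sizes $3,2,1$ in $\Omega_\sigma$ and sizes $1,2,3$ in $\Omega_\tau$. So $w_x(\beta E)=2-w_x(E)$, and in the same way $w_y(\beta E)=2-w_y(E)$. By the first identity $\beta$ induces a permutation of $\Omega'_{(1,1)}$. The three roots of this set have $w_y=0,1,2$, so by the second identity the permutation is a transposition. It cannot commute with the $3$-cycle $g$, and we again have a contradiction.

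\medskip
\noindent{\it Step 5: conclusion.} Fix an interacting $\sigma$. By Step 4 and (G2), the image of $K_\tau$ in $G_\sigma$ contains $\Alt(\Omega_\sigma)$ for each $\tau\neq\sigma$. If two normal subgroups of $G$ have this property, then by (G2) so does their commutator, and hence so does their intersection. Therefore $\bigcap_{\tau\neq\sigma}K_\tau$ has the property. This says that $\Alt(\Omega_\sigma)\subset G$.
\end{proof}

We now consider the spinless model \eqref{spinless} under Hypotheses \ref{hyp1} and \ref{hyp2}. Its weights are the indicator functions of subsets of $\Lambda$, each with multiplicity one. So $H(v)$ has simple spectrum on $\Rc$, and we identify $\Omega$ with the set of subsets of $\Lambda$.

Fix an edge $\{x,y\}$ and put $\Lambda_0=\Lambda\setminus\{x,y\}$. For $z\in\Lambda_0$ and $B\subset\Lambda_0$ define
$$\phi(z)=W_{xz}-W_{yz},\qquad\phi(B)=\sum_{z\in B}\phi(z).$$
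For a family $J$ of subsets of $\Lambda_0$, let $\mathsf{s}_J$ be the permutation of $\Omega$ that exchanges $B\cup\{x\}$ with $B\cup\{y\}$ for each $B\in J$ and fixes everything else.

\begin{lemma}\label{lemSwap}
For every edge and every $\gamma\in\RR$, the permutation $\mathsf{s}_J$ with $J=\{B:\phi(B)=\gamma\}$ belongs to $G$. Consequently $G$ contains $\Sym(\Lambda)$, acting on subsets.
\end{lemma}

\begin{proof}
By Hypothesis \ref{hyp2} there is $u\in\Vc$ that takes equal values at $x$ and $y$, and different values at the two ends of every other edge. There is also $p\in\Vc$ with $p_x-p_y=1$ and $(w-w')\cdot p\neq0$ for all weights $w\neq w'$. We consider the potentials $v=Ru+\delta p$ with $\delta\in\CC$, and put $D=\sum u_zn_z$.

Let $\tilde H(\delta)$ be the direct sum of the compressions of $H(\delta p)$ to the eigenspaces of $D$. It is obtained from $H(\delta p)$ by deleting the hopping on all edges other than $\{x,y\}$. It therefore consists of $1\times1$ blocks, and of one $2\times2$ block on $B\cup\{x\}$, $B\cup\{y\}$ for each $B\subset\Lambda_0$. The discriminant of the latter block is
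\begin{equation}\label{disc}
\left(\delta+\mu_x-\mu_y+\phi(B)\right)^2+4|t_{xy}|^2 .
\end{equation}

Take $\delta_0=iT$, with $T|(w-w')\cdot p|>2C$ for all $w\neq w'$. Then $Ru+\delta_0p\in\Rc$ for every real $R$. Since $\|\tilde H(0)\|\leq\norm{H(0)}$, the matrix $\tilde H(\delta_0)$ has exactly one eigenvalue within distance $\norm{H(0)}$ of each point $\delta_0\,w\cdot p$. This eigenvalue belongs to the block containing $w$, and under Lemma \ref{lemDec} it corresponds to the root of weight $w$.

In particular $\tilde H(\delta_0)$ has simple spectrum, so $\tilde H(\delta)$ has simple spectrum outside a finite set $Z$. Assuming $J\neq\emptyset$, choose a loop in $\CC\setminus Z$ based at $\delta_0$ that winds once around the point
$$\mu_y-\mu_x-\gamma+2i|t_{xy}|\in Z$$
and has winding number zero around the other points of $Z$. Along this loop the square root of \eqref{disc} changes sign if and only if $\phi(B)=\gamma$. So the loop permutes the eigenvalues of $\tilde H$ by $\mathsf{s}_J$. Lemma \ref{lemDec} gives $\mathsf{s}_J\in G$.

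The product of these elements over all $\gamma$ is the transposition of the sites $x$ and $y$. The transpositions along the edges of a connected graph generate $\Sym(\Lambda)$.
\end{proof}

\begin{corollary}\label{corSwap}
For the spinless model, $\Alt(\Omega_N)\subset G$ whenever $2\leq N\leq L-2$.
\end{corollary}

\begin{proof}
We first find an edge for which $z\mapsto\phi(z)$ is not constant. Call interactions of the form $f_x+f_y$ trivial. Suppose $\phi$ is a constant $\gamma$ for the edge $\{x,y\}$. Then $W$ differs from its image under the transposition of $x$ and $y$ by the trivial interaction with $f_x=\gamma$, $f_y=-\gamma$ and $f=0$ elsewhere. If this held for all edges, $W$ would be invariant under $\Sym(\Lambda)$ modulo trivial interactions. It would then differ from its average over $\Sym(\Lambda)$ by a trivial interaction. The average is constant and hence trivial, contrary to Hypothesis \ref{hyp2}.

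Fix such an edge and a third site $z$. Each orbit of size three of $\Sym(\{x,y,z\})$ in $\Omega$ contains exactly one set of the form $B\cup\{x\}$ with $B\subset\Lambda_0$. Call this orbit $T_B$; it also contains $B\cup\{y\}$. Let $\mathsf{r}_J$ act as the cyclic permutation of the sites $x,y,z$ on the orbits $T_B$ with $B\in J$, and as the identity elsewhere. Computing on each $T_B$ separately gives
\begin{equation}\label{and}
\mathsf{s}_{J'}\,\mathsf{r}_J\,\mathsf{s}_{J'}\,\mathsf{r}_J^{-1}=\mathsf{r}_{J\cap J'} .
\end{equation}
When $J$ is the family of all subsets of $\Lambda_0$, we have $\mathsf{r}_J\in\Sym(\Lambda)\subset G$.

Let $B\neq\emptyset,\Lambda_0$. For $\pi\in\Sym(\Lambda_0)$ put $J_\pi=\{B':\phi(\pi B')=\phi(\pi B)\}$. Lemma \ref{lemSwap} and conjugation by $\pi$ show that $\mathsf{s}_{J_\pi}\in G$. We claim that
$$\bigcap_\pi J_\pi=\{B\}.$$
Indeed, for $B'\neq B$ the function $e=1_B-1_{B'}$ is not constant on $\Lambda_0$. Choose $j,k$ with $e_j\neq e_k$, and $\pi$ with $\phi(\pi j)\neq\phi(\pi k)$. The values of $\sum_le_l\phi(\pi l)$ for $\pi$ and for $\pi\circ(j\,k)$ differ by
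$$(e_j-e_k)\left(\phi(\pi j)-\phi(\pi k)\right)\neq0 .$$
So one of them is non-zero, and $B'$ is not in the intersection.

Repeated use of \eqref{and} now shows that the $3$-cycle $\mathsf{r}_{\{B\}}$ lies in $G$. Take $|B|=N-1$ and conjugate by $\Sym(\Lambda)$. Any two $N$-element sets that differ by moving one element then lie in the support of a $3$-cycle of $G$. So $\Omega_N$ is a single class.
\end{proof}

\leftline{\bf Proof of Theorem \ref{mainThm}:}
By Lemma \ref{lemInd} the $P_\sigma$ are distinct irreducible polynomials. The discriminant in $E$ of their product is therefore a non-zero polynomial in $v$. Off its zero set all the levels of all the sectors are distinct, which is part (1).

Let $v$ be as in Lemma \ref{lemRel}. A non-trivial relation inside one interacting sector has constant coefficients and holds identically near $v$. So the trace \eqref{trace} would vanish identically. This is false, since $\sum\epsilon_i=\sum v_x$ and $a+b>0$. Part (2) follows.

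For part (3), note that the $\epsilon_i$ are the levels of $(1,0)$ and that $2\sum\epsilon_i+LU$ is the level of $(L,L)$. So a relation among the listed numbers is a relation among levels, with one vanishing coefficient in each interacting sector. By Lemma \ref{lemRel} all coefficients in the interacting sectors vanish. What remains is an identity $\sum q_i\epsilon_i+q_0U=0$. Continue it to $\Rc$, where the $\epsilon_i$ are the numbers $v_x+O(1)$ in some order. We get $q_i=0$ for $i\geq1$, and then $q_0=0$.
\qed

\bigskip
\leftline{\bf Proof of Theorem \ref{spinlessThm}:}
The spectrum is simple on $\Rc$, so the discriminant of $\prod_NP_N$ is a non-zero polynomial on $\Vc$. This gives simplicity almost everywhere. Corollary \ref{corSwap} and Lemma \ref{lemRel} give the statement about the coefficients. A non-trivial relation inside one interacting sector would make its trace vanish identically. The linear part of that trace is $\binom{L-1}{N-1}\sum_xv_x$, which is not zero on $\Vc$ by Hypothesis \ref{hyp2}.
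\qed

\bigskip
\leftline{\bf Proof of Theorem \ref{xxzThm}:}
With $S^3_x=n_x-\frac12$, the operator \eqref{xxz} differs by a scalar from \eqref{spinless} for hard-core bosons. Here $t_{xy}=\frac12$ and $W_{xy}=\Delta$ on edges, both vanish on other pairs, and $\mu_x=-\frac{\Delta}{2}\deg x$. A scalar does not affect \eqref{nores}, so it suffices to check Hypothesis \ref{hyp2}.

Suppose $W_{xy}=f_x+f_y$. These sums take at most two values, so $f$ is constant except possibly at one site. The connected graph is then complete or a star. This does not happen in either case of the theorem.

In the first case we take $\Vc=\RR^\Lambda$, for which the remaining conditions are clear. In the second case put $\omega=e^{2\pi i\alpha}$ and $\zeta=\lambda e^{i\theta}$. The potentials form the plane
$$\Vc=\{(\mathrm{Re}\,\zeta\omega^x)_{1\leq x\leq L}:\zeta\in\CC\}.$$
A non-zero integer vector $e$ orthogonal to $\Vc$ would satisfy $\sum e_x\omega^x=0$. The forms $\mathrm{Re}\,\zeta\omega^x(1-\omega)$ of two edges $\{x,x+1\}$ and $\{x',x'+1\}$ are proportional only if $\omega^{x-x'}=\pm1$. The transcendence of $\omega$ excludes both.
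\qed

\bigskip
\leftline{\bf Proof of Theorem \ref{dynThm}:}
Every interacting sector has at least six levels. By Lemma \ref{lemRel}, no non-trivial relation among levels of interacting sectors involves four levels or fewer. So the gaps between these levels are non-degenerate, also across sectors.

The estimate is now the one in \cite{Re,Sh}. Put $p_E=\norm{\Pi_E\psi}^2$, and let $A_{EE'}$ be the matrix elements of $A$ between the normalized non-zero vectors $\Pi_E\psi$. Then
$$\Var_\psi(A)=\sum_{E\neq E'}p_Ep_{E'}|A_{EE'}|^2\leq\sum_{E,E'}\frac{p_E^2+p_{E'}^2}{2}|A_{EE'}|^2\leq\norm{A}^2\sum_Ep_E^2 .$$
For a general unit vector $\psi$ of the boson model, let $\psi_0$ be its component in the sectors $N=0,1,L-1,L$. Removing $\psi_0$ changes $f(s)$ by at most $2\norm{A}\norm{\psi_0}$. Hence
$$\Var_\psi(A)\leq\norm{A}^2\Big(2\sum_Ep_E^2+8\norm{\psi_0}^2\Big).$$
For a Haar distributed product state $\mathbb{E}\norm{\psi_0}^2=(2L+2)2^{-L}$. Huang-Harrow \cite[Lemma 5]{HH} show that $\mathbb{E}\sum_j|\dprod{b_j}{\psi}|^4\leq(2/3)^L$ for any orthonormal basis $\{b_j\}$ of $(\CC^2)^{\otimes L}$. This proves part (1).

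Part (2) follows from the rational independence of the levels and the Kronecker-Weyl theorem.

For part (3), the spectral projections of $H(v)|_{\Hi_\sigma}$ continue analytically in $\Oc$ along with the levels. Suppose $\Pi_EA\Pi_{E'}$ vanishes on a set of positive measure for two different local branches $E,E'$. Then it vanishes identically. Since $\Alt(\Omega_\sigma)$ is doubly transitive, it vanishes for all pairs $E\neq E'$. So $A$ commutes with $H(v)|_{\Hi_\sigma}$ for every $v$. A proper eigenspace of $A$ then gives a proper factor of $P_\sigma$, contradicting transitivity.

The last assertion follows by the usual root space argument, as in \cite{Al}. As the gaps are non-degenerate, polynomials in $\mathrm{ad}\,H(v)$ applied to $A$ produce every off-diagonal matrix unit in the eigenbasis. The complexified Lie algebra thus contains $\mathfrak{sl}(\Hi_\sigma)$, and its skew-adjoint part contains $\mathfrak{su}(\Hi_\sigma)$.
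\qed

\end{document}
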